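\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\def\U{\mathcal{U}}
\def\X{\mathcal{X}}
\def\acl{\operatorname{acl}}
\def\tp{\operatorname{tp}}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\an{\mathrm{an}}

\title{Finite Approximations for Invariant Keisler Measures without NIP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In an NIP theory, a group with finitely satisfiable generics (fsg) has a unique invariant Keisler measure, and this measure is finitely approximated. We prove that the same holds, with no assumption on the theory, for compact real and $p$-adic Lie groups, fields and valuation rings with arbitrary additional structure. The density Hales--Jewett theorem takes the place of the VC theorem. We also show that $\SL_n(R)$ is definably amenable whenever it has fsg and $R$ is a commutative local ring, and that an invariant measure on any definable group is finitely approximated as soon as it is sequentially approximated. Finally, we construct a supersimple field which has fsg but is not fim. This answers a question of Chernikov, Gannon and Krupi\'nski.
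\end{abstract}

\maketitle

\section{Introduction}

It is one thing for a finite set to \emph{meet} every large member of a family of sets, and quite another for it to \emph{measure} every member. Much of the theory of Keisler measures in NIP theories rests on the fact that the VC theorem closes this gap. The best known instance concerns groups. A definable group has \emph{finitely satisfiable generics} (fsg) if it has a global type all of whose translates are finitely satisfiable in one small model. The motivating examples are stable groups and compact real and $p$-adic Lie groups. The following is due to Hrushovski, Peterzil, Pillay and Simon \cite{HPP,HP,HPS}.

\begin{theorem}[$T$ is NIP]\label{thm:NIP}
If $G$ has fsg, then $G$ has a unique left-invariant Keisler measure. This measure is generically stable, and in particular finitely approximated.
\end{theorem}

The definition of fsg makes sense in any theory, and the basic theory of generic sets does not use NIP. The measure is another matter. Outside NIP, a definable and finitely satisfiable type need not be finitely approximated \cite{CGH1}. An expansion of $\SL_2(\mathbb{C})$ need not have any invariant measure \cite{CHK}, and Chernikov recently showed that even a type with bounded orbit does not guarantee one \cite{Ch}. On the positive side, Chernikov, Gannon and Krupi\'nski \cite{CGK} developed the theory of \emph{fim groups}, in which an invariant generically stable measure is assumed to exist. They asked whether every fsg group is definably amenable, and whether the definably amenable fsg groups are exactly the fim groups.

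We show that for the classical examples most of Theorem \ref{thm:NIP} has nothing to do with NIP. In the following statements $T$ is arbitrary.

\begin{enumerate}[(T1)]
\item Let $G$ be one of the following:
\begin{itemize}
\item a compact real or $p$-adic Lie group, in any expansion of $\mathbb{R}_{\an}$ or $\mathbb{Q}_p^{\an}$;
\item $(R,+)$, $\GL_n(R)$ or $\SL_n(R)$, where $n\geq 2$ and $R$ is an infinite definable field or valuation ring.
\end{itemize}
If $G$ has fsg, then $G$ has a unique left-invariant Keisler measure. It is right-invariant, finitely approximated, and positive exactly on the generic sets (Theorems \ref{thm:rings} and \ref{thm:Lie}).
\item If $R$ is any definable commutative local ring and $\SL_n(R)$ has fsg, then $\SL_n(R)$ is definably amenable (Corollary \ref{cor:local}).
\item An arbitrary fsg group satisfies the conclusion of (T1) provided that some measure vanishing on the non-generic sets is sequentially approximated. For countable $T$ this condition is also necessary (Theorem \ref{thm:criterion}).
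\item There is a supersimple field whose additive group has fsg and is definably amenable but is not fim. There is also a supersimple $\mathbb{F}_2$-vector space with fsg which has more than one invariant measure, none of them finitely approximated (Theorems \ref{thm:field} and \ref{thm:space}).
\end{enumerate}

By (T4), ``finitely approximated'' cannot be improved to ``generically stable'' in (T1), and (T1) fails for general abelian groups. The field in (T4) answers the second question of \cite{CGK} negatively. It also shows that \cite[Problem 5.5]{HP}, which was solved positively under NIP in \cite{HPS2}, has a negative answer in general. We do \emph{not} settle whether every fsg group is definably amenable. Statements (T1) and (T2) show that compact Lie groups with their analytic structure, and the groups $\SL_n$ over local rings, yield no counterexample however they are expanded.

The idea behind (T1) is easy to state for a field. By fsg, there is a finite set $F$ which is contained in no non-generic member of a given definable family. We are free to close the family under the maps $x\mapsto c+sx$, and then a non-generic member contains no homothetic copy of $F$. By the density Hales--Jewett theorem, it must have small density. Thus dilations turn a set which meets into a set which measures. The link with approximation by sequences comes from the work of Gannon \cite{Gan}, who introduced sequentially approximated measures and used Mazur's lemma to show that the definable ones are finitely approximated. In (T3), the compactness of the set of non-generic parameters does the job of definability.

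Section 2 fixes notation and recalls the facts we need. Section 3 proves (T3). Section 4 introduces dilations and proves (T1). Section 5 treats general commutative rings, where a different argument gives (T2). Section 6 contains the examples in (T4) and two questions.

\section{Preliminaries}

Throughout, $T$ is a complete first-order theory, possibly uncountable, with monster model $\U$. \emph{Definable} means definable with parameters, and a definable set is identified with its set of $\U$-points. A \emph{definable family} is a collection of the form $\{\varphi(\U,b): b\in\U^y\}$. Any two definable families are contained in a third. Rings are commutative with $1$.

\subsection{Keisler measures}
A \emph{measure} on a definable set $Y$ is a finitely additive probability measure on the definable subsets of $Y$. It is \emph{finitely supported} if it is a convex combination of Dirac measures at points of $Y$.

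\begin{definition}
Let $\mu$ be a measure on $Y$.
\begin{enumerate}[$(i)$]
\item $\mu$ is \textbf{finitely approximated} if for every definable family $\X$ of subsets of $Y$ and every $\epsilon>0$ there is a finitely supported $\nu$ with $|\mu(X)-\nu(X)|<\epsilon$ for all $X\in\X$.
\item $\mu$ is \textbf{sequentially approximated} if there are finitely supported measures $\nu_i$, for $i\in\omega$, with $\lim_i\nu_i(X)=\mu(X)$ for every definable $X\subseteq Y$.
\end{enumerate}
\end{definition}

These agree with the definitions in \cite{Gan}, since the weights can be made rational and all the supports needed lie in one small model. Either property implies that $\mu$ is finitely satisfiable in a small model. If $T$ is countable, then $(i)$ implies $(ii)$ \cite[Proposition 3.3]{Gan}. Finite approximation is clearly preserved by definable pushforwards and by normalized restriction to a definable set of positive measure.

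A global $M$-invariant type $q$ is \emph{generically stable} if $\lim_i\tp(a_i/\U)=q$ for every Morley sequence $(a_i)_{i\in\omega}$ in $q$ over $M$. The corresponding notion for measures is \emph{fim} (see \cite{CGH2}). We only need to know that the Dirac measure $\delta_q$ is fim if and only if $q$ is generically stable \cite[Proposition 3.2]{CoGa}. A definable group is \emph{definably amenable} if it has an invariant measure, and \emph{fim} if it has an invariant fim measure.

\subsection{Finitely satisfiable generics}
Let $G$ be a definable group. A definable set $X\subseteq G$ is \emph{left generic} if finitely many left translates of $X$ cover $G$, and similarly on the right. The next fact is \cite[Proposition 4.2 and Corollary 4.3]{HPP}. It does not require NIP.

\begin{fact}\label{fact:fsg}
Suppose that every left translate of the global type $q$ of $G$ is finitely satisfiable in the small model $M$, over which $G$ is defined. Let $X\subseteq G$ be definable.
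\begin{enumerate}[$(i)$]
\item $X$ is left generic if and only if it is right generic, if and only if every left translate of $X$ meets $G(M)$. We then call $X$ \textbf{generic}.
\item The non-generic sets form a proper ideal, and every formula in $q$ is generic.
\item $G$ has a smallest type-definable subgroup $G^{00}$ of bounded index. If $g\in G^{00}$, then $gX\triangle X$ and $Xg\triangle X$ are non-generic.
\end{enumerate}
\end{fact}

The quotient $G/G^{00}$ is a compact group in the logic topology. If $\pi$ is the quotient map and $W\supseteq G^{00}$ is definable, then $\pi^{-1}(O)\subseteq W$ for some open neighborhood $O$ of the identity. Note also that ``$\varphi(\U,b)$ is non-generic'' is a type-definable condition on $b$.

\begin{lemma}\label{lem:hit}
Suppose $G$ has fsg and $\X$ is a definable family of subsets of $G$. Then there is a finite non-empty $F\subseteq G$ which is contained in no non-generic member of $\X$.
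\end{lemma}

\begin{proof}
The complement of a non-generic set is generic, so it meets $G(M)$. Hence the partial type in $b$ saying that $\varphi(\U,b)$ is non-generic and contains $G(M)$ is inconsistent. Apply compactness.
\end{proof}

\begin{lemma}\label{lem:transfer}
Suppose $G$ has fsg.
\begin{enumerate}[$(i)$]
\item $G^d$ has fsg for every $d$.
\item Let $\iota:H\to G$ be a definable homomorphism, and let $Y\subseteq G$ be generic with $\iota(H)Y=Y$. If there is a definable map $\xi:Y\to H$ with $\xi(\iota(h)y)=h\xi(y)$ for all $h\in H$ and $y\in Y$, then $H$ has fsg.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q$ and $M$ witness fsg, with $M$ containing all parameters. For $(i)$, the translates of $q\otimes\dots\otimes q$ are products of translates of $q$, so they are finitely satisfiable in $M$. For $(ii)$, translate $q$ so that it contains $Y$. Then $h\cdot\xi_*q=\xi_*(\iota(h)q)$ is finitely satisfiable in $M$ for every $h\in H$.
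\end{proof}

\subsection{Combinatorial lines}
Let $F$ be a finite set. A \emph{combinatorial line} in $F^N$ is obtained by choosing a non-empty $I\subseteq\{1,\dots,N\}$, fixing the coordinates outside $I$, and giving all coordinates in $I$ a common value $t$, which ranges over $F$.

\begin{fact}[Density Hales--Jewett theorem \cite{FK}]\label{fact:DHJ}
For every finite non-empty $F$ and every $\epsilon>0$ there is $N$ such that each subset of $F^N$ of size at least $\epsilon|F|^N$ contains a combinatorial line.
\end{fact}

\section{Sequential approximations on groups}

We first reduce the conclusion of (T1) to a statement about non-generic sets alone.

\begin{definition}
An fsg group $G$ has \textbf{thin non-generics} if for every definable family $\X$ of subsets of $G$ and every $\epsilon>0$ there is a finitely supported measure $\nu$ on $G$ with $\nu(X)<\epsilon$ for all non-generic $X\in\X$.
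\end{definition}

Let $\X$ be a definable family which is closed under left and right translation. Every definable family of subsets of $G$ is contained in one of these. A measure $\alpha$ is \emph{left $(\X,\epsilon)$-invariant} if $|\alpha(gX)-\alpha(X)|\leq\epsilon$ for all $g\in G$ and $X\in\X$. \emph{Right $(\X,\epsilon)$-invariance} is defined in the same way. The next two lemmas follow von Neumann's construction of the mean of an almost periodic function \cite{vN}.

\begin{lemma}\label{lem:almost}
If $G$ has fsg and thin non-generics, then for all $\X$ and $\epsilon>0$ there is a finitely supported left $(\X,\epsilon)$-invariant measure, and also a finitely supported right $(\X,\epsilon)$-invariant measure.
\end{lemma}

\begin{proof}
By symmetry we treat the left case. Choose a finitely supported $\nu$ such that $\nu(X\triangle X')<\epsilon$ whenever $X,X'\in\X$ and $X\triangle X'$ is non-generic. Write $(g\nu)(X)=\nu(g^{-1}X)$. The set
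\[
W=\{u\in G: |(u\nu)(X)-\nu(X)|\leq\epsilon\text{ for all }X\in\X\}
\]
is definable because $\nu$ has finite support. It contains $G^{00}$ by Fact \ref{fact:fsg}$(iii)$. Choose an open neighborhood $O$ of the identity in $G/G^{00}$ with $\pi^{-1}(OO^{-1})\subseteq W$. Partition $G/G^{00}$ into Borel sets $B_1,\dots,B_m$ with $B_j\subseteq\pi(g_j)O$ for some $g_j\in G$. Let $h$ be the normalized Haar measure, and put $\alpha=\sum_j h(B_j)\,g_j\nu$.

Fix $a\in G$ and $X\in\X$. If $\pi(a)B_i$ meets $B_j$, then $g_j^{-1}ag_i\in W$. Applying the definition of $W$ to $g_j^{-1}X$ gives $|(ag_i\nu)(X)-(g_j\nu)(X)|\leq\epsilon$. Since $h$ is invariant,
\[
|(a\alpha)(X)-\alpha(X)|\leq\sum_{i,j}h(\pi(a)B_i\cap B_j)\,|(ag_i\nu)(X)-(g_j\nu)(X)|\leq\epsilon.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:compare}
Let $\lambda$ be a left $(\X,\epsilon)$-invariant measure, and let $\beta$ be a finitely supported right $(\X,\delta)$-invariant measure. Then $|\lambda(X)-\beta(X)|\leq\epsilon+\delta$ for all $X\in\X$. The same holds with left and right exchanged.
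\end{lemma}

\begin{proof}
We have $\sum_a\beta(\{a\})\lambda(a^{-1}X)=\int\beta(Xy^{-1})\,d\lambda(y)$. The left side is within $\epsilon$ of $\lambda(X)$, and the right side is within $\delta$ of $\beta(X)$.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $G$ be a definable group, and consider the following conditions.
\begin{enumerate}[$(i)$]
\item $G$ has a finitely approximated left-invariant measure.
\item $G$ has a sequentially approximated left-invariant measure.
\item $G$ has fsg, and some sequentially approximated measure on $G$ vanishes on all non-generic sets.
\item $G$ has fsg and thin non-generics.
\end{enumerate}
Then $(ii)\Rightarrow(iii)\Rightarrow(iv)\Leftrightarrow(i)$. If $T$ is countable, all four conditions are equivalent. When $(i)$ holds, the measure in $(i)$ is the unique left-invariant and the unique right-invariant measure on $G$, and it is positive exactly on the generic sets.
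\end{theorem}

\begin{proof}
Suppose $\mu$ is left-invariant and finitely satisfiable in a small model $M$. Any type in the support of $\mu$ witnesses fsg. If $\mu(X)>0$, then every left translate of $X$ meets $M$, so $X$ is generic. Conversely, generic sets have positive measure by invariance. This proves $(ii)\Rightarrow(iii)$, $(i)\Rightarrow(iv)$ and the last clause of the theorem. For countable $T$, we have already noted that $(i)\Rightarrow(ii)$.

$(iii)\Rightarrow(iv)$. We use Mazur's lemma as in \cite[Proposition 3.4]{Gan}. Let $(\nu_i)_{i\in\omega}$ converge to the given measure, and fix $\varphi(x,y)$. Let $M$ be a small model containing all parameters and the supports of the $\nu_i$. The types of those $b$ for which $\varphi(\U,b)$ is non-generic form a closed set $Q\subseteq S_y(M)$. The functions $\tp(b/M)\mapsto\nu_i(\varphi(x,b))$ are continuous, uniformly bounded, and converge pointwise to $0$ on $Q$. By dominated convergence they converge weakly to $0$ in $C(Q)$. Hence some convex combination of them is less than $\epsilon$ everywhere on $Q$. The same combination of the $\nu_i$ is the required measure.

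$(iv)\Rightarrow(i)$. For each $(\X,\epsilon)$, take a left $(\X,\epsilon)$-invariant $\alpha_{\X,\epsilon}$ and a right $(\X,\epsilon)$-invariant $\beta_{\X,\epsilon}$ from Lemma \ref{lem:almost}. Let $\mu$ be a cluster point of the net $(\alpha_{\X,\epsilon})$ as $\X$ grows and $\epsilon\to0$. Then $\mu$ is left-invariant. By Lemma \ref{lem:compare}, every left-invariant measure is within $\epsilon$ of $\beta_{\X,\epsilon}$ on $\X$. It follows that $\mu$ is finitely approximated, that it is right-invariant, and that it is the only left-invariant measure. By symmetry it is also the only right-invariant measure.
\end{proof}

\begin{remark}
In particular, an fsg group with a sequentially approximated generic type has a unique invariant measure. In a countable NIP theory, a generic type of an fsg group is finitely satisfiable in a countable model, so it is sequentially approximated by Simon's theorem \cite[Lemma 2.8]{Si}. For countable $T$ this recovers existence, uniqueness and finite approximation in Theorem \ref{thm:NIP}.
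\end{remark}

\section{Dilations}

\begin{definition}
Let $(A,+)$ be a definable abelian group with fsg. A \textbf{system of dilations} on $A$ is a uniformly definable family of functions $f_s:A\to A$ with the following property. For every $N$ there are $s_1,\dots,s_N$ such that, for each non-empty $I\subseteq\{1,\dots,N\}$,
\begin{enumerate}[$(i)$]
\item the function $f_I=\sum_{i\in I}f_{s_i}$ belongs to the family, and
\item $f_I^{-1}(X)$ is non-generic whenever $X\subseteq A$ is definable and non-generic.
\end{enumerate}
\end{definition}

The functions $f_s$ need not be homomorphisms. If $f_I$ is a homomorphism whose image has finite index, then $(ii)$ is automatic. Indeed, if $f_I^{-1}(X)$ is generic, then finitely many translates of $X$ cover $f_I(A)$, and hence finitely many cover $A$.

\begin{theorem}\label{thm:dilations}
If $A$ has fsg and a system of dilations, then $A$ has a unique invariant measure, and this measure is finitely approximated.
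\end{theorem}

\begin{proof}
By Theorem \ref{thm:criterion}, it is enough to show that $A$ has thin non-generics. Fix $\X$ and $\epsilon$. Apply Lemma \ref{lem:hit} to the definable family of all sets $f_s^{-1}(X-c)$, with $X\in\X$, $c\in A$ and $s$ arbitrary, to obtain a finite set $F$. Take $N$ from Fact \ref{fact:DHJ} for $F$ and $\epsilon$, and then take $s_1,\dots,s_N$. Let $\nu$ be the pushforward of the uniform measure on $F^N$ under
\[
(t_1,\dots,t_N)\longmapsto f_{s_1}(t_1)+\dots+f_{s_N}(t_N).
\]
Suppose that $X\in\X$ and $\nu(X)\geq\epsilon$. Then the preimage of $X$ in $F^N$ contains a combinatorial line. So there are $c\in A$ and a non-empty $I$ with $c+f_I(t)\in X$ for all $t\in F$. In other words, $f_I^{-1}(X-c)$ contains $F$. By the choice of $F$ this set is generic, and therefore $X$ is generic.
\end{proof}

By uniqueness, this measure is preserved by every definable automorphism of $A$. This is how we will pass to non-abelian groups.

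\subsection{Fields and valuation rings}
We regard a field as a valuation ring with maximal ideal $0$.

\begin{lemma}\label{lem:valuation}
Let $R$ be an infinite definable valuation ring such that $(R,+)$ has fsg. Then the scalar multiplications form a system of dilations on $R^d$ for every $d$.
\end{lemma}

\begin{proof}
We need $s_1,\dots,s_N\in R$ such that every non-empty subsum generates an ideal of finite index. If the residue field is infinite, choose the $s_i$ one at a time so that all these subsums are units.

Suppose the residue field is finite, and let $E$ be a set of representatives for it. We claim that the maximal ideal $\mathfrak{m}$ is principal. If not, then for each $r\in\mathfrak{m}$ there is an infinite increasing chain of ideals above $rR$. So $rR$ has infinite index, and $E+rR$ is non-generic. But finitely generated ideals of $R$ are principal, so every finite subset of $R$ lies in $E+rR$ for some $r\in\mathfrak{m}$. This contradicts Lemma \ref{lem:hit}. Now write $\mathfrak{m}=\varpi R$ and take $s_i=\varpi^i$. Each subsum is a unit times a power of $\varpi$, and $R/\varpi^jR$ is finite for every $j$.
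\end{proof}

\begin{lemma}\label{lem:matrices}
Let $R$ be a definable local ring and $n\geq2$.
\begin{enumerate}[$(i)$]
\item If $\GL_n(R)$ or $\SL_n(R)$ has fsg, then so does $(R,+)$.
\item Suppose $\mu$ is a measure on the matrix ring $M_n(R)$ which is invariant under additive translations and under left multiplication by $\GL_n(R)$. Then $\GL_n(R)$ and $\SL_n(R)$ have left-invariant measures. If $\mu$ is finitely approximated, these can be taken finitely approximated.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Let $Y$ be the set of matrices $x$ in the group whose entry $x_{nn}$ is a unit. The last column of an invertible matrix contains a unit, so the translates of $Y$ by signed permutation matrices of determinant $1$ cover the group. Let $\iota(a)$ be the elementary matrix with $a$ in position $(1,n)$, and put $\xi(x)=x_{1n}/x_{nn}$. Then $\xi(\iota(a)x)=a+\xi(x)$, and Lemma \ref{lem:transfer}$(ii)$ applies.

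$(ii)$ For $x\in M_n(R)$, the polynomial $\det(x+\operatorname{diag}(z_1,\dots,z_n))$ has degree at most $1$ in each variable, and the coefficient of $z_1\cdots z_n$ is $1$. So its reduction to the residue field does not vanish on all of $\{0,1\}^n$. Thus $2^n$ additive translates of $\GL_n(R)$ cover $M_n(R)$, and $\mu(\GL_n(R))>0$. Restrict $\mu$ to $\GL_n(R)$ and normalize. For $\SL_n(R)$, push this measure forward along the $\SL_n(R)$-equivariant map $x\mapsto x\cdot\operatorname{diag}(1,\dots,1,\det(x)^{-1})$.
\end{proof}

\begin{theorem}\label{thm:rings}
Let $R$ be an infinite definable field or valuation ring, and let $n\geq2$. If one of $(R,+)$, $\GL_n(R)$, $\SL_n(R)$ has fsg, then all three do. In that case each has a unique left-invariant measure, which is right-invariant, finitely approximated, and positive exactly on the generic sets.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:matrices}$(i)$, the group $(R,+)$ has fsg. By Lemmas \ref{lem:transfer}$(i)$ and \ref{lem:valuation} and Theorem \ref{thm:dilations}, each $R^d$ has a unique invariant measure, which is finitely approximated. For $d=n^2$, uniqueness makes it invariant under left multiplication by $\GL_n(R)$. Now apply Lemma \ref{lem:matrices}$(ii)$ and Theorem \ref{thm:criterion}.
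\end{proof}

\begin{corollary}\label{cor:fields}
If the additive group of an infinite definable field $k$ has fsg, then it has a unique generic type $q$. The measure $\delta_q$ is finitely approximated and is the only invariant measure on $(k,+)$.
\end{corollary}

\begin{proof}
The subgroup $k^{00}$ is preserved by definable automorphisms, so it is a non-zero ideal and equals $k$. By Fact \ref{fact:fsg}$(iii)$, every definable set agrees with each of its translates up to a non-generic set. Hence the complement of a generic set is non-generic, and the generic sets form an invariant type $q$. Apply Theorem \ref{thm:rings}.
\end{proof}

\subsection{Compact Lie groups}
Let $k$ be a definable ordered field, and let $\mathbb{T}$ be the interval $[0,1)$ of $k$ under addition modulo $1$. Call a subset of $k^d$ \emph{bounded} if it lies in $[-m,m]^d$ for some $m\in\mathbb{N}$.

\begin{lemma}\label{lem:ball}
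Suppose $\mathbb{T}$ has fsg, and let $B$ be the closed unit ball of $k^d$. Then $B$ carries a finitely approximated measure which is invariant under the orthogonal group $\mathrm{O}_d(k)$ and positive on every open box in $B$ with rational vertices.
\end{lemma}

\begin{proof}
For $s\in(0,1]$, let $f_s$ be multiplication by $s$ on $[0,1)^d$. We check that these maps form a system of dilations on $\mathbb{T}^d$, with $s_1=\dots=s_N=1/N$. The subsums are the maps $f_s$ with $s=j/N$. If $f_s^{-1}(X)$ is generic, then finitely many of its translates in $k^d$ cover $[0,1)^d$. Scaling by $s$, finitely many translates of $X$ cover $[0,s)^d$, and so finitely many cover $[0,1)^d$. Thus $X$ is generic.

By Theorem \ref{thm:dilations}, $\mathbb{T}^d$ has a unique invariant measure $\mu$, and it is finitely approximated. For bounded definable $Y\subseteq k^d$, put
\[
\widetilde\mu(Y)=\sum_{z\in\mathbb{Z}^d}\mu\big((Y-z)\cap[0,1)^d\big).
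\]
This function is non-negative, finitely additive, and invariant under translation by bounded vectors. Any function $\lambda$ with these three properties restricts to a multiple of an invariant measure on $\mathbb{T}^d$. By uniqueness, $\lambda$ is a scalar multiple of $\widetilde\mu$. This applies to $\lambda(Y)=\widetilde\mu(gY)$ for $g\in\mathrm{O}_d(k)$. Boxes with rational vertices have positive measure by translation invariance, so $0<\widetilde\mu(B)<\infty$. Since $gB=B$, the scalar is $1$. The normalized restriction of $\widetilde\mu$ to $B$ is as required.
\end{proof}

Let $\mathbb{R}_{\an}$ and $\mathbb{Q}_p^{\an}$ be the real and $p$-adic fields with restricted analytic functions \cite{DvdD}. Compact analytic submanifolds of affine space, and analytic maps between them, are definable in these structures. Every compact real Lie group is isomorphic to a closed subgroup of some $\mathrm{O}_n(\mathbb{R})$, and such a subgroup is real algebraic. Every compact $p$-adic Lie group is isomorphic to a closed subgroup of some $\GL_n(\mathbb{Z}_p)$, and such a subgroup is an analytic submanifold \cite{DDMS}.

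\begin{theorem}\label{thm:Lie}
Let $G$ be a closed subgroup of $\mathrm{O}_n(\mathbb{R})$ or of $\GL_n(\mathbb{Z}_p)$. Let $T$ be the theory of an arbitrary expansion of $\mathbb{R}_{\an}$ or $\mathbb{Q}_p^{\an}$, respectively. If $G$ has fsg in $T$, then $G$ has a unique left-invariant measure. It is right-invariant, finitely approximated, and positive exactly on the generic sets.
\end{theorem}

\begin{proof}
We may assume $G$ is infinite. By Theorem \ref{thm:criterion}, it suffices to find one finitely approximated left-invariant measure. The maps below are constructed in the standard model, and their equivariance is first-order, so it persists in $\U$.

\textbf{The real case.} Suppose $H\leq H'\leq\GL_n(\mathbb{R})$ are semialgebraic groups. By definable choice, there is a semialgebraic set $Z\subseteq H'$ meeting each coset $Hx$ in one point. Sending $x$ to $xz^{-1}$, where $z\in Z\cap Hx$, gives a definable $H$-equivariant map $H'\to H$.

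The group $G$ contains a circle subgroup $C$, and $C$ is definably isomorphic to $\mathbb{T}$ by means of restricted sine and cosine. The equivariant map $G\to C$ and Lemma \ref{lem:transfer}$(ii)$ show that $\mathbb{T}$ has fsg. Let $k$ be the field in $\U$, and apply Lemma \ref{lem:ball} to $k^{n^2}=M_n(k)$. Left multiplication by an element of $G$ is an orthogonal transformation of this space. The set $B\cap\GL_n(k)$ is $G$-invariant, and it has positive measure because it contains a small box around a scalar matrix. Restrict the measure to this set, normalize, and push forward along the equivariant map $\GL_n(k)\to G$.

\textbf{The $p$-adic case.} Suppose $H\leq H'\leq\GL_n(\mathbb{Z}_p)$ are closed subgroups. The quotient map $H'\to H\backslash H'$ is a submersion of compact $p$-adic manifolds. Its local analytic sections can be glued over a clopen partition of the base. As before, this gives an analytic, hence definable, $H$-equivariant map $H'\to H$.

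The exponential map provides a closed subgroup of $G$ which is analytically isomorphic to $\mathbb{Z}_p$. By Lemma \ref{lem:transfer}$(ii)$, the valuation ring $R$ of $\U$ has fsg. By Theorem \ref{thm:rings} (we may assume $n\geq2$), $\GL_n(R)$ has a finitely approximated left-invariant measure. Push it forward along the equivariant map $\GL_n(R)\to G$.
\end{proof}

\section{Amenability over commutative rings}

A general ring need not have a system of dilations, since multiplication by an element usually has image of infinite index. Nevertheless, inside a finitely generated subring a bounded number of such images add up to an ideal of finite index. This suffices for the existence of a measure with a great deal of invariance.

\begin{theorem}\label{thm:affine}
Let $R$ be a definable commutative ring such that $(R,+)$ has fsg. Then for every $d$ there is a measure on $R^d$ which is invariant under translations and under $\GL_d(R)$.
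\end{theorem}

By an \emph{invariant mean} on an abelian group we mean a translation-invariant, finitely additive probability measure on \emph{all} of its subsets. The theorem follows from the next lemma.

\begin{lemma}\label{lem:means}
Let $R$ be as above and let $X\subseteq R^d$ be definable. There is a finite set $F\subseteq R^d$ such that, for every finitely generated subring $S$ with $F\subseteq S^d$, all invariant means on $S^d$ give the same value to $X\cap S^d$.
\end{lemma}

\begin{proof}
Put $V=R^d$, which has fsg, and write $X_{c,r}=\{x\in V: c+rx\in X\}$ for $c\in V$ and $r\in R$. Apply Lemma \ref{lem:hit} to the family of all sets $X_{c,r}\triangle(X_{c,r}-w)$ to obtain $F$. Let $W$ be the set of $w\in V$ such that
\begin{equation}\label{eq:W}
\text{for all $c$ and $r$ there is $t\in F$ with }\ c+rt\in X\iff c+rt+rw\in X.
\end{equation}
Then $W$ is definable, and it contains $V^{00}$ by Fact \ref{fact:fsg}$(iii)$.

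Call a subset of $V$ \emph{large} if there is a finite partition of $V$ such that the subset contains the difference of any two points from the same piece. Since $V/V^{00}$ is compact, $W$ is large. Large sets are closed under finite intersections and under preimages by additive maps $V\to V$. If $L$ is large and $H\leq V$ is a subgroup, then finitely many $H$-translates of $L\cap H$ cover $H$.

Let $S$ be generated by $s_1,\dots,s_m$, with $F\subseteq S^d$, and put $s_0=1$. Fix $\epsilon>0$ and take $N$ from Fact \ref{fact:DHJ} for $F$ and $\epsilon$. For $0\leq j\leq m$ and non-empty $I\subseteq\{1,\dots,N\}$, define
\[
r_{j,I}=\sum_{i\in I}s_j^{\,i},\qquad \rho_j=\prod_I r_{j,I},\qquad \rho_{j,I}=\prod_{J\neq I}r_{j,J}.
\]
The set $W_j=\{w\in V:\rho_{j,I}w\in W\text{ for all }I\}$ is large. Let $\nu_j$ be the pushforward of the uniform measure on $F^N$ under $(t_1,\dots,t_N)\mapsto\sum_i s_j^{\,i}t_i$. It is supported in $S^d$.

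\textbf{Claim 1:} If $u\in\rho_jW_j$ and $D_u=X\triangle(X-u)$, then $\nu_j(D_u-c)<\epsilon$ for all $c\in V$.

Otherwise, a combinatorial line gives $c'$ and $I$ such that $c'+r_{j,I}t\in D_u$ for all $t\in F$. But $u=r_{j,I}w$ for some $w\in W$, by the definition of $W_j$. This contradicts \eqref{eq:W}.

\textbf{Claim 2:} Let $U=\sum_{j=0}^m\rho_j(W_j\cap S^d)$. There is a finite set $E\subseteq S^d$ with $E+U=S^d$.

The element $\rho_0$ is a positive integer, and for $j\geq1$ the element $\rho_j$ is a non-constant monic polynomial in $s_j$ with integer coefficients. So the ring $S/(\rho_0,\dots,\rho_m)$ is finite, and $\sum_j\rho_jS^d$ has finite index in $S^d$. Finitely many translates of $\rho_j(W_j\cap S^d)$ cover $\rho_jS^d$. The claim follows.

Now let $\nu$ be the convolution of $\nu_0,\dots,\nu_m$, and put $f(c)=\nu(X-c)$ for $c\in S^d$. For each $j$, the measure $\nu$ is an average of translates of $\nu_j$. So Claim 1 gives $|f(c+u)-f(c)|<\epsilon$ for $u\in\rho_j(W_j\cap S^d)$. Hence
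\[
|f(c+u)-f(c)|\leq(m+1)\epsilon\qquad\text{for all }c\in S^d\text{ and }u\in U.
\]
Choose a finite non-empty $\Phi\subseteq S^d$ with $|(\Phi+e)\triangle\Phi|\leq\epsilon|\Phi|$ for all $e\in E$. Let $\bar f(c)$ be the average of $f$ over $c+\Phi$. Writing $c=e+u$ by Claim 2, we get $|\bar f(c)-\bar f(0)|\leq(m+2)\epsilon$ for every $c\in S^d$.

The function $\bar f$ is a convex combination of translates of the characteristic function of $X\cap S^d$. Thus every invariant mean gives $X\cap S^d$ a value within $(m+2)\epsilon$ of $\bar f(0)$. As $m$ does not depend on $\epsilon$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:affine}]
For each finitely generated subring $S\subseteq R$, choose an invariant mean $\lambda_S$ on $S^d$. Take an ultrafilter on the directed set of these subrings which contains all final segments, and put $\mu(X)=\lim_S\lambda_S(X\cap S^d)$. Then $\mu$ is a translation-invariant measure.

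Fix $g\in\GL_d(R)$ and a definable set $X$, and let $F$ be given by Lemma \ref{lem:means}. Suppose $S$ contains the entries of $g$ and $g^{-1}$, and $F\subseteq S^d$. Then $Y\mapsto\lambda_S(gY)$ is another invariant mean on $S^d$, so $\lambda_S(gX\cap S^d)=\lambda_S(X\cap S^d)$. Therefore $\mu(gX)=\mu(X)$.
\end{proof}

\begin{corollary}\label{cor:local}
Let $R$ be a definable commutative local ring and $n\geq2$. If one of $(R,+)$, $\GL_n(R)$, $\SL_n(R)$ has fsg, then $\GL_n(R)$ and $\SL_n(R)$ are definably amenable.
\end{corollary}

\begin{proof}
Combine Lemma \ref{lem:matrices} with Theorem \ref{thm:affine} for $d=n^2$.
\end{proof}

\section{Examples and non-examples}

Both of our examples are obtained by adding a predicate which is generic subject to a sparseness condition. The construction is a variant of the generic predicates of Chatzidakis and Pillay \cite{CP}. As in \cite{Ch}, we use the failure of the finite cover property to write down axioms.

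\subsection{Sparse generic predicates}
Let $T_0$ be a countable, complete, strongly minimal $\mathcal{L}_0$-theory with quantifier elimination in which $\acl(\emptyset)$ is infinite. Algebraic closure and independence always refer to $T_0$. Algebraically closed sets are models of $T_0$. Moreover, $T_0$ does not have the finite cover property \cite[Section II.4]{Sh}. That is, for any finite set of formulas there is $\ell$ such that a set of their instances is consistent whenever every $\ell$ of them are.

Let $\Theta$ be a set of $\mathcal{L}_0$-formulas $\theta(y_1,\dots,y_m)$, of various arities $m\geq2$, such that:
\begin{enumerate}[(C1)]
\item $\Theta$ has only finitely many formulas of each arity;
\item if $\theta(a_1,\dots,a_m)$ holds, then the $a_i$ are distinct, and all of them lie in the algebraic closure of any set containing at least $m/3$ of them.
\end{enumerate}
A subset $P$ of a model of $T_0$ is \emph{admissible} if $P\cap\acl(\emptyset)=\emptyset$ and no tuple from $P$ satisfies a formula in $\Theta$. Let $T_1$ be the theory of models of $T_0$ with an admissible predicate $P$.

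\begin{lemma}\label{lem:glue}
Let $A_1,A_2,A_3$ be algebraically closed and let $P\subseteq A_1\cup A_2\cup A_3$. If each $P\cap A_i$ is admissible, then so is $P$.
\end{lemma}

\begin{proof}
A tuple from $P$ has at least a third of its entries in one $A_i$. If it satisfies a formula in $\Theta$, then it lies entirely in $A_i$ by (C2).
\end{proof}

\begin{proposition}\label{prop:generic}
$T_1$ has a model companion $T_\Theta$. This theory is complete and supersimple of SU-rank $1$. Every isomorphism between algebraically closed substructures of models of $T_\Theta$ is elementary.
\end{proposition}

\begin{proof}
The theory $T_1$ is inductive. We show that its existentially closed models form an elementary class. It suffices to consider systems
\[
\psi(\bar y,\bar b)\wedge\bigwedge_{i\in I}P(y_i)\wedge\bigwedge_{i\notin I}\neg P(y_i)
\]
over $M\models T_1$, where $\psi$ is an $\mathcal{L}_0$-formula implying that the $y_i$ are distinct. We may also restrict to solutions with every $y_i\notin M$, since the other coordinates can be moved into $\bar b$. Such a solution exists in an extension of $M$ if and only if the following set of $\mathcal{L}_0(M)$-formulas is consistent:
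\begin{itemize}
\item $\psi(\bar y,\bar b)$, and $y_i\neq c$ for all $i$ and all $c\in M$;
\item $\neg\theta(\bar z)$, where $\theta\in\Theta$ and $\bar z$ is a tuple of distinct entries taken from $P(M)\cup\{y_i:i\in I\}$, at least one of which is a variable.
\end{itemize}
If at least a third of the entries of $\bar z$ lie in $M$, then $\neg\theta(\bar z)$ follows from the inequations, by (C2). In the remaining cases $\theta$ has arity less than $3|\bar y|/2$, so by (C1) only finitely many $\theta$ occur. Consistency is therefore equivalent to $\ell$-consistency, for some $\ell$ depending only on $\psi$ and $I$. This is a first-order condition on $\bar b$ in $(M,P)$. The axioms of $T_\Theta$ are $T_1$ together with the statements that each system satisfying this condition has a solution.

Suppose two models of $T_\Theta$ share an algebraically closed substructure $A$. Amalgamate their $\mathcal{L}_0$-reducts independently over $A$, and interpret $P$ as the union of the two predicates. By Lemma \ref{lem:glue} the result is a model of $T_1$, so it embeds in a model of $T_\Theta$. By model completeness, $A$ has the same type in the two models. Taking $A=\acl(\emptyset)$ shows that $T_\Theta$ is complete.

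Finally, we check that $T_0$-independence satisfies the Kim--Pillay axioms \cite{KP} in $T_\Theta$. Extension follows from the amalgamation just described. The other axioms are inherited from $T_0$, except for the independence theorem. So let $M$ be a model, and let $A,B\supseteq M$ be algebraically closed and independent over $M$. Let $c_1\equiv_Mc_2$, with $c_1$ independent from $A$ and $c_2$ independent from $B$ over $M$. In an $\mathcal{L}_0$-extension of $\U$, choose $c$ which has the $\mathcal{L}_0$-type of $c_1$ over $M$ and is independent from $\U$ over $M$. By stationarity, we can transport $P$ from $\acl(Ac_1)$ to $\acl(Ac)$ over $A$, and from $\acl(Bc_2)$ to $\acl(Bc)$ over $B$, so that the two results agree on $\acl(Mc)$. The sets $\acl(Ac)$, $\acl(Bc)$ and $\U$ intersect pairwise in $\acl(Mc)$, $A$ and $B$. Hence the three predicates are compatible, and their union is admissible by Lemma \ref{lem:glue}. In a model of $T_\Theta$ extending this structure, $c$ realizes both $\tp(c_1/A)$ and $\tp(c_2/B)$. So $T_\Theta$ is simple and forking is $T_0$-dependence, which gives SU-rank $1$.
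\end{proof}

Work in $\U\models T_\Theta$. Any model of $T_1$ extending $\U$ embeds over $\U$ in an elementary extension of $\U$. In particular, there is an element $a\notin\U$ such that $P$ has no point in $\acl(\U a)\setminus\U$. By Proposition \ref{prop:generic}, this condition determines a complete global type, which we call $q$. In both examples below $q$ is invariant under additive translation, because $\acl(\U,a+c)=\acl(\U a)$ for $c\in\U$. To prove fsg it will therefore be enough to show that $q$ is finitely satisfiable in $\acl(\emptyset)$.

\subsection{A field which has fsg but is not fim}

\begin{theorem}\label{thm:field}
There is an expansion of $\mathrm{ACF}_0$ by a unary predicate $P$, supersimple of SU-rank $1$, with the following properties.
\begin{enumerate}[$(i)$]
\item The additive group has fsg and is definably amenable.
\item Its generic type is not generically stable, and the group is not fim.
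\item No translate of $P$ forks over $\emptyset$, but $P$ is not generic.
\end{enumerate}
\end{theorem}

\begin{proof}
For $n\geq1$, put $m_n=3(n^2+1)$ and $F_n=\{1,2,\dots,n^2m_n+n+1\}$. Let $\theta_n(y_1,\dots,y_{m_n})$ say that the $y_i$ are distinct and that there are $t_1,\dots,t_{m_n}\in F_n$ and an irreducible plane curve $C$ of degree at most $n$, not a vertical line, with $(t_i,y_i)\in C$ for all $i$. Let $\Theta=\{\theta_n:n\geq1\}$. Condition (C1) is clear. For (C2), suppose an algebraically closed subfield $A$ contains $n^2+1$ of the $y_i$. By B\'ezout's theorem, $C$ is fixed by every field automorphism over $A$, so it is defined over $A$. Since $C$ is not vertical, every $y_i$ lies in $A$.

$(i)$ The type $q$ is axiomatized by the formulas $x\neq c$ for $c\in\U$, together with
\[
\neg\exists y\,\big(P(y)\wedge(x,y)\in C\big)
\]
for all irreducible curves $C$ over $\U$ which are neither vertical nor horizontal lines. Consider at most $n$ formulas of each kind, where the curves have degree at most $n$. Fix one of these curves $C$. By admissibility, fewer than $m_n$ elements $y\in P$ satisfy $(t,y)\in C$ for some $t\in F_n$. Each such $y$ accounts for at most $n$ values of $t$. Altogether our formulas exclude at most $n^2m_n+n$ elements of $F_n$, so some element of $F_n$ satisfies all of them. Thus $q$ is finitely satisfiable in $\mathbb{Z}$ and the group has fsg. By Corollary \ref{cor:fields}, $\delta_q$ is its only invariant measure.

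$(ii)$ Let $(a_i)_{i\in\omega}$ be a Morley sequence in $q$ over a small model. The $a_i$ are algebraically independent. Take $b$ transcendental over $\U$, and extend $P$ to $\acl(\U b)$ by adding the points $a_i+b$. These points are algebraically independent over $\mathbb{Q}$.

We claim that the extended predicate is admissible. Suppose a tuple from it satisfies $\theta_n$. The tuple does not lie in $\U$, so by (C2) fewer than $m_n/3$ of its entries lie in $\U$. Its transcendence degree is then greater than $2m_n/3$. But (C2) bounds the transcendence degree by $m_n/3$, a contradiction.

By saturation, there is $b'\in\U$ with $P(a_i+b')$ for all $i$. Since $\neg P(x+b')\in q$, the type $q$ is not generically stable. So the only invariant measure $\delta_q$ is not fim.

$(iii)$ The argument for $(ii)$ shows that $P$ is infinite. In SU-rank $1$, an infinite definable subset of the home sort does not fork over $\emptyset$. On the other hand $\neg P(x)\in q$, so $P$ is not generic.
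\end{proof}

\subsection{A vector space without finite approximations}
The next example shows that some source of dilations is needed in Theorem \ref{thm:dilations}. It is in the spirit of K\v{r}\'i\v{z}'s construction of a set of topological recurrence which is not a set of density recurrence \cite{Kr}.

\begin{theorem}\label{thm:space}
There is an expansion of an infinite $\mathbb{F}_2$-vector space, supersimple of SU-rank $1$, whose additive group has fsg and has more than one invariant measure. None of its invariant measures is finitely approximated or sequentially approximated.
\end{theorem}

\begin{proof}
For $n\geq1$, let $V_n=(\mathbb{F}_2^{\,2n+1})^n$, and let $E_n\subseteq V_n$ consist of the vectors for which at least one of the $n$ coordinates is $0$. The density of $E_n$ in $V_n$ is at most $n2^{-2n-1}\leq2^{-n-1}$. Any $n$ translates of $E_n$ in $V_n$ have a common point, since the $i$-th coordinate can be chosen to suit the $i$-th translate.

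Let $T_0$ be the theory of $\mathbb{F}_2$-vector spaces with constants naming a subspace $V=\bigoplus_nV_n$. Call a subset of a coset of $V_n$ \emph{forbidden} if it meets every translate of $E_n$ inside that coset. Each point lies in at most a $2^{-n-1}$ fraction of these translates, so a forbidden set has at least $2^{n+1}$ elements. For all $n$ and $m$ with $2^{n+1}\leq m\leq|V_n|$, put into $\Theta$ a formula saying that $y_1,\dots,y_m$ are distinct and form a forbidden subset of a coset of $V_n$. Then (C1) holds. So does (C2), because each $y_i$ is algebraic over any other. Admissibility means that $P\cap V=\emptyset$ and that every coset of every $V_n$ contains a translate of $E_n$ disjoint from $P$.

Since $P\neq\emptyset$ in $\U$, the type $q$ is axiomatized by the formulas $\neg P(x+c)$ for $c\in\U$. Given $c_1,\dots,c_n$, each set $\{t\in V_n:\neg P(t+c_i)\}$ contains a translate of $E_n$. These $n$ sets therefore have a common point. So $q$ is finitely satisfiable in $V$, the group has fsg, and $\delta_q$ is an invariant measure with $\delta_q(P)=0$.

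Every finite subset of $\U$ lies in a finite subspace of the form $H=V_1\oplus\dots\oplus V_N\oplus H'$ with $H'\cap V=0$. Let $Q\subseteq H$ consist of the vectors whose $V_n$-component is outside $E_n$ for all $n\leq N$. Then $|Q|\geq|H|/2$. Take $b\notin\U$. We claim that $P(\U)\cup(b+Q)$ is admissible. For $n\leq N$, a coset of $V_n$ outside $\U$ contains a translate of $E_n$ which misses $b+Q$. For $n>N$, such a coset contains at most one point of $b+Q$. This proves the claim.

Hence $P$ has density at least $1/2$ on some coset of $H$ in $\U$. The uniform measure on that coset is $H$-invariant. A cluster point of these measures, as $H$ grows, is an invariant measure $\mu$ with $\mu(P)\geq1/2$. So $\mu\neq\delta_q$. The last assertion now follows from Theorem \ref{thm:criterion}.
\end{proof}

We end with the problems that our methods leave open. The first is the remaining question from \cite{CGK}.

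\begin{question}
Is every fsg group definably amenable? By Theorem \ref{thm:criterion}, a counterexample has no sequentially approximated generic type.
\end{question}

\begin{question}
Does the real case of Theorem \ref{thm:Lie} hold for all expansions of the real field? Restricted analytic functions were used only to identify a circle subgroup with $\mathbb{T}$. So it would suffice to show that $\mathbb{T}$ has fsg whenever $\mathrm{SO}_2$ does.
\end{question}

\end{document}
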